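\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cA}{\mathcal A}\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Spec}{Spec}

\title[Multiplication of sections on spherical varieties]{Multiplication of sections on spherical varieties:\\ flag directions and solvable stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a projective spherical variety for a group without factors of type $\mathsf G_2$, we show that the multiplication of sections of two globally generated line bundles is surjective whenever one of them comes from a flag variety. For groups of every type, we show that it is surjective for all such pairs on a wonderful variety whose generic stabilizer lies in a Borel subgroup. This decides the normality of the corresponding spherical multicones.
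\end{abstract}

\maketitle

\section*{Introduction}

In \cite{BGM,BCG,BG1,BG2}, the normality of spherical nilpotent orbit closures is deduced from the surjectivity of the maps
\[
m_{\cL,\cL'}\colon \Gamma(X,\cL)\otimes\Gamma(X,\cL')\longrightarrow\Gamma(X,\cL\otimes\cL'),
\]
where $\cL,\cL'$ are globally generated line bundles on a wonderful variety $X$. Bravi, Gandini and Maffei \cite{BGM} ask when this surjectivity holds.

It holds for group compactifications \cite{Ka}, for complete symmetric varieties \cite{CM}, for model varieties of simply connected type and comodel varieties \cite{BGM}, and for several further series in \cite{BCG,BG1,BG2}. It fails for the model variety of $\mathrm{SO}(2r+1)$ with $r\geq4$ \cite{BGM}, and in one case of \cite{BCG}. Beyond the symmetric case, these results treat one spherical system or one series at a time. We prove two theorems that do not depend on a list of varieties. The ground field is $\C$.

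\begin{thm}\label{thm:flag}
Let $G$ be a connected reductive group with no simple factor of type $\mathsf G_2$. Let $X$ be a projective spherical $G$-variety and let $\pi\colon X\to G/P$ be an equivariant morphism to a flag variety. If $\cL$ and $\cM$ are globally generated line bundles on $X$ and $G/P$ respectively, then
\[
\Gamma(X,\cL)\otimes\Gamma(G/P,\cM)\longrightarrow\Gamma(X,\cL\otimes\pi^*\cM)
\]
is surjective.
\end{thm}

Here $X$ need not be wonderful, or even smooth. Applied to orbit closures, the theorem gives a combinatorial sufficient condition for a component to occur in a product on an arbitrary wonderful variety (Corollary~\ref{cor:flag}).

A wonderful variety is \emph{strongly solvable} if its generic stabilizer is contained in a Borel subgroup. These varieties were classified by Luna and Avdeev \cite{Lu93,Av}. All their spherical roots are simple, and one color may be moved by arbitrarily many of them.

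\begin{thm}\label{thm:solv}
Let $X$ be a strongly solvable wonderful variety for a semisimple group of any type. Then $m_{\cL,\cL'}$ is surjective for all globally generated $\cL,\cL'$. In particular, every ample line bundle on $X$ is normally generated.
\end{thm}

The question of \cite{BGM} is not settled here in full. We do not decide whether surjectivity holds on every wonderful variety for a simply laced group, nor whether it always holds for ample line bundles.

Theorem~\ref{thm:flag} is obtained by combining the Pieri--Chevalley filtration of Mathieu and Littelmann--Seshadri \cite{Ma,LS} with Brion's theorem on multiplicity-free Borel orbit closures \cite{Br01}. The reduction with which the proof of Theorem~\ref{thm:solv} begins is a variant of those in \cite{CM,BGM}.

In Section~\ref{s:1} we reduce Theorem~\ref{thm:solv} to four configurations of spherical roots. In Section~\ref{s:2} we prove both theorems. In Section~\ref{s:3} we turn to multicones.

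\section{Spherical systems}\label{s:1}

\subsection{Notation}
Let $G$ be semisimple and simply connected. Fix opposite Borel subgroups $B$ and $B^-$, and let $U$ be the unipotent radical of $B$. Let $S$ be the set of simple roots, with Chevalley generators $x_\alpha,y_\alpha$. Let $X$ be a wonderful $G$-variety on which the center acts trivially, with colors $\Delta$, spherical roots $\Sigma$ and Cartan pairing $c$. For the facts below see \cite[Section 1]{BGM} and \cite{Lu01}.

We have $\operatorname{Pic}X=\Z\Delta$, and $\N\Delta$ is the monoid of globally generated classes. We regard $\Z\Sigma$ as a sublattice of $\Z\Delta$ through $\sigma=\sum_C c(C,\sigma)C$. For $x=\sum x_CC$ we write $x=x^+-x^-$ for the decomposition into positive and negative parts, and we put $\hgt x=\sum x_C$. We use two orders:
\[
x\preceq x'\iff x'-x\in\N\Delta,\qquad\qquad x\leq x'\iff x'-x\in\N\Sigma .
\]

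Let $f_C$ be the canonical section of a color $C$, and let $\omega(C)$ be its $B$-weight. For $F\in\N\Delta$, the section $f^F=\prod f_C^{F_C}$ generates a simple module $V_F$. For $\gamma\in\N\Sigma$, let $s^\gamma$ be the invariant section of the corresponding boundary divisor. The space of sections of $D\in\N\Delta$ is the multiplicity-free module
\[
\Gamma(D)=\bigoplus_{F\in\N\Delta,\ F\leq D}s^{D-F}V_F .
\]

A simple root $\alpha$ moves at most two colors, and it moves two if and only if $\alpha\in\Sigma$. In that case the two colors $C,C'$ satisfy:
\begin{itemize}
\item $c(C,\sigma)+c(C',\sigma)=\langle\alpha^\vee,\sigma\rangle$ for all $\sigma\in\Sigma$;
\item $c(C,\sigma)\leq1$, with equality if and only if $\sigma$ is a simple root moving $C$;
\item $\langle\alpha^\vee,\omega(C)\rangle=1$.
\end{itemize}
If $\alpha\notin\Sigma$ moves $C$, then $c(C,\cdot)$ is a positive multiple of $\alpha^\vee$. If $\alpha$ does not move $C$, then $\langle\alpha^\vee,\omega(C)\rangle=0$.

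\subsection{General reductions}
Call $\gamma\in\N\Sigma$ \emph{critical} if $\hgt\gamma^+\geq2$ and
\[
0\neq\delta\in\N\Sigma,\quad \delta\leq\gamma,\quad \delta^+\preceq\gamma^+\qquad\Longrightarrow\qquad\delta^+=\gamma^+ .
\]
For $T=C_1+\dots+C_l$ with $C_i\in\Delta$, let $\Pi(T)\subset\Gamma(T)$ be the product $\Gamma(C_1)\cdots\Gamma(C_l)$.

\begin{lemma}\label{lem:red}
If $s^\gamma V_{\gamma^-}\subset\Pi(\gamma^+)$ for every critical $\gamma$, then $\Gamma(D)\Gamma(E)=\Gamma(D+E)$ for all $D,E\in\N\Delta$.
\end{lemma}

\begin{proof}
We prove $\Gamma(T)=\Pi(T)$ by induction on $\langle2\rho^\vee,\omega(T)\rangle$, where $2\rho^\vee$ is the sum of the positive coroots. This linear form is positive on colors and on spherical roots. In particular $\delta^+\neq0$ for every nonzero $\delta\in\N\Sigma$.

Let $F=T-\gamma\in\N\Delta$ with $\gamma\in\N\Sigma$, so that $\gamma^+\preceq T$. If $\gamma=0$ or $\hgt T\leq1$, then $s^\gamma V_F\subset\Pi(T)$ trivially. If $\gamma$ is critical and $\gamma^+=T$, this is the hypothesis. Otherwise there is a nonzero $\delta\in\N\Sigma$ with $\delta\leq\gamma$, $\delta^+\preceq T$ and $\delta^+\neq T$. Induction applies to $T-\delta$, to $\delta^+$ and to $T-\delta^+$, and gives
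\[
s^\gamma V_F\subset s^\delta\Gamma(T-\delta)=s^\delta\Gamma(\delta^-)\Gamma(T-\delta^+)\subset\Gamma(\delta^+)\Gamma(T-\delta^+)=\Pi(T).\qedhere
\]
\end{proof}

\subsection{Strongly solvable systems}\label{ss:solv}
Let $X$ be strongly solvable. We recall its structure, due to Luna \cite{Lu93}; see also \cite{Av}.

Since $X$ is toroidal, there is an equivariant morphism $X\to G/B^-$. Let $Z$ be the fiber over the base point. It is $B^-$-stable, and $U\times Z\to X$ is an open embedding. Hence $Z$ is a smooth projective toric variety for the torus $B\cap B^-$.

For $\alpha\in S$, the preimage $E_\alpha$ of the corresponding Schubert divisor is a color, moved by $\alpha$ alone. We call these colors \emph{leaves}, and the other colors \emph{centers}. A simple root moving a center also moves a leaf, so it lies in $\Sigma$.

The invariant prime divisors of $Z$ are cut out by the centers and by the boundary divisors of $X$. The rays of a complete fan satisfy a linear relation with positive coefficients. So there are weights $w(A)>0$, one for each center $A$, such that
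\begin{equation}\label{eq:w}
\sum_A w(A)\,c(A,\sigma)>0\qquad\text{for all }\sigma\in\Sigma .
\end{equation}
Thus every spherical root is positive on some center, and $\Sigma\subset S$. Each $\alpha\in\Sigma$ has two colors, its leaf $E_\alpha$ and its center $D_\alpha$. These are the only colors on which $\alpha$ is positive.

We say that $\beta\in\Sigma$ \emph{lowers} a color $C$ if $c(C,\beta)<0$. Distinct roots $\alpha,\beta\in\Sigma$ are \emph{mates} if $D_\alpha=D_\beta$. We write $\beta\to\alpha$ if $\beta$ lowers $D_\alpha$. For distinct $\alpha,\beta\in\Sigma$ the following hold.
\begin{enumerate}
\item[(a)] If $\alpha,\beta$ are mates, then $\beta$ lowers $E_\alpha$.
\item[(b)] Otherwise $c(D_\alpha,\beta)$ and $c(E_\alpha,\beta)$ are nonpositive, with sum $\langle\alpha^\vee,\beta\rangle$. So $\beta$ lowers a color of $\alpha$ exactly when the two roots are adjacent in the Dynkin diagram.
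\item[(c)] If $\beta\to\alpha$, then $w(D_\beta)>w(D_\alpha)$ by \eqref{eq:w}. Hence $\alpha$ does not lower $D_\beta$, and by (b) it lowers $E_\beta$.
\end{enumerate}

\begin{proposition}\label{prop:crit}
Let $\gamma$ be critical, with support $J\subset\Sigma$. Then $\gamma^+=D+E$ for two colors $D,E$, and one of the following holds. Mates and lowering refer only to roots in $J$.
\begin{enumerate}
\item[(\textbf A)] $J$ is a path $\alpha_1,\dots,\alpha_k$ without mates, $k\geq1$, and $\gamma=\sum\alpha_i$. The colors of $\alpha_i$ can be named $P_i,Q_i$ so that $P_i$ is lowered exactly by $\alpha_{i-1}$ and $Q_i$ exactly by $\alpha_{i+1}$. Moreover $D=P_1$ and $E=Q_k$.
\item[(\textbf B)] $J$ is a path $\alpha_1,\dots,\alpha_k$, $k\geq2$, and $\gamma=\sum\alpha_i$. The only mates are $\alpha_1,\alpha_k$. Their center is $D=E$, and it is not lowered. Every other center is lowered by exactly one root.
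\item[(\textbf C)] $J$ has type $\mathsf D_n$, $n\geq2$, where $\mathsf D_2=\mathsf A_1\times\mathsf A_1$ and $\mathsf D_3=\mathsf A_3$. The only mates are $\alpha_{n-1},\alpha_n$, and the arrows are $\alpha_1\to\dots\to\alpha_{n-2}\to\alpha_{n-1},\alpha_n$. For some $1\leq q\leq n-1$ we have $D=D_{\alpha_1}$, $E=D_{\alpha_q}$ and $\gamma=\varepsilon_1+\varepsilon_q$.
\item[(\textbf D)] $J$ has type $\mathsf C_3$. The only mates are $\alpha_1,\alpha_3$, the arrows are $\alpha_2\to\alpha_1,\alpha_3$, and $D=D_{\alpha_2}$. Either $E=D_{\alpha_1}$ and $\gamma=\alpha_1+\alpha_2+\alpha_3$, or $E=D$ and $\gamma=\alpha_1+2\alpha_2+\alpha_3$.
\end{enumerate}
In \textup{(\textbf C)} and \textup{(\textbf D)}, every arrow $\beta\to\alpha$ has $c(D_\alpha,\beta)=-1$, and $\gamma$ agrees with $D+E$ on the centers of the roots in $J$.
\end{proposition}

\begin{proof}
Write $T=\gamma^+$ and $\gamma=\sum a_\alpha\alpha$. For a center $A$, let $n(A)$ be the sum of the $a_\alpha$ with $D_\alpha=A$. A color of a root in $J$ that is not lowered occurs in $T$. By (c), following arrows backwards always ends at a center that is not lowered.

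\smallskip\noindent\emph{Step 1: no $\beta\in J$ lowers both colors of some $\alpha\in J$.}
Otherwise choose a chain $\beta_1\to\dots\to\beta_l=\beta\to\alpha$ in $J$ with $D_{\beta_1}\preceq T$, and let $\delta$ be its sum. The centers in the chain are distinct, and each one after the first is lowered by the preceding root. Each leaf is lowered by the following root, except $E_\alpha$, which is lowered by $\beta$. So $\delta^+\preceq D_{\beta_1}$, which contradicts criticality.

Consequently, if $\alpha,\beta\in J$ are adjacent and are not mates, then $\beta$ lowers exactly one color of $\alpha$, with value $\langle\alpha^\vee,\beta\rangle$.

\smallskip\noindent\emph{Step 2: suppose that $J$ contains no mates.}
Choose $\alpha_1\in J$ with a color $P_1\preceq T$, and let $Q_1$ be its other color. As long as $Q_i$ does not occur in $T$, choose $\alpha_{i+1}\in J$ lowering it. Let $P_{i+1}$ be the color of $\alpha_{i+1}$ lowered by $\alpha_i$, and let $Q_{i+1}$ be the other one. By Step~1 this walk never backtracks. The Dynkin diagram is a forest, so the walk ends, with $Q_k\preceq T$. The sum $\delta$ of its roots has $\delta^+\preceq P_1+Q_k\preceq T$. Criticality gives $T=P_1+Q_k$.

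A vertex of $J$ with one neighbor has a color that is not lowered, and an isolated vertex has two. These colors occur in $T$. Therefore $J$ is connected and is the path $\alpha_1,\dots,\alpha_k$, and $a_{\alpha_1}=a_{\alpha_k}=1$. The inequalities $\gamma_{Q_i}\leq0$ and $\gamma_{P_{i+1}}\leq0$ give $a_{\alpha_i}=a_{\alpha_{i+1}}$ across each simple edge. There is at most one multiple edge, so all coefficients equal $1$. This is (\textbf A).

\smallskip\noindent\emph{Step 3: suppose that $\alpha,\beta\in J$ are mates, with center $A_0$.}
We construct centers $A_j$ such that $n(A_j)\geq2-t_{j-1}$, where
\[
t_{-1}=0,\qquad t_j=T_{A_0}+\dots+T_{A_j}.
\]
The inequality holds for $j=0$. If $t_j<2$, then $\gamma_{A_j}\leq T_{A_j}<n(A_j)$. So some $\rho_{j+1}\in J$ lowers $A_j$, and we let $A_{j+1}$ be its center.

We claim that $\rho_{j+1}$ is unique and that $c(A_j,\rho_{j+1})=-1$. For $j=0$ it is adjacent to both $\alpha$ and $\beta$, hence unique. By Step~1,
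\[
c(A_0,\rho_1)=\langle\alpha^\vee,\rho_1\rangle=\langle\beta^\vee,\rho_1\rangle ,
\]
and this is $-1$ because a connected Dynkin diagram has at most one multiple edge. For $j\geq1$, the vertex $\rho_1$ has the three neighbors $\alpha,\beta,\rho_2$. Its component is then simply laced and has no other branch vertex. The roots lowering $A_j$ are neighbors of $\rho_j$, and by (c) they are not among the roots already chosen. The claim follows, and it gives
\[
n(A_{j+1})\geq a_{\rho_{j+1}}=n(A_j)-\gamma_{A_j}\geq2-t_j .
\]

The weights $w(A_j)$ increase, so the construction stops at some $r\geq0$ with $t_r\geq2$. Put
\[
\delta=\alpha+\beta+\sum_{j=1}^r(2-t_{j-1})\rho_j\ \leq\ \gamma .
\]
Then $\delta_{A_j}=T_{A_j}$ for $j<r$, and $\delta_{A_r}=2-t_{r-1}\leq T_{A_r}$. By (a) and (c), $\delta$ is nonpositive on the leaves. Hence $T=\delta^+$, which has height $2$ and is supported on the $A_j$.

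It follows that $A_r$ is the only color of a root in $J$ that is not lowered. Thus $n(A_r)=2-t_{r-1}$. Descending on $j$, we get
\[
n(A_j)=\gamma_{A_j}+a_{\rho_{j+1}}\leq2-t_{j-1}.
\]
So the roots of $J$ with centers $A_0,\dots,A_r$ are exactly those of $\delta$, with the same coefficients.

There is no other pair of mates $\alpha',\beta'$ in $J$. Indeed, its center $A'_0$ would differ from all the $A_j$. The same construction would give $A'_j$, $\rho'_j$ and $r'$, with $A'_{r'}=A_r$ and so $r'\geq1$. For $j\geq1$, the color $A'_j$ is the center of only one root of $J$, so it is not $A_0$. Hence $r\geq1$ and $\rho'_{r'}=\rho_r$. The arrows of the two constructions would then form a tree with four end vertices $\alpha,\beta,\alpha',\beta'$. No Dynkin diagram contains such a tree.

Now any vertex of $J\smallsetminus\{\alpha,\beta\}$ with at most one neighbor has a color that is not lowered. It can only be $\rho_r$, with $r\geq1$.

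If $r\geq1$, following arrows backwards from any vertex leads to $\rho_r$. So $J$ is a tree with end vertices among $\alpha,\beta,\rho_r$, and $\gamma=\delta$. For $r\geq2$ its type is $\mathsf D_{r+2}$. For $r=1$ it is $\mathsf A_3$ or $\mathsf C_3$, since $\langle\alpha^\vee,\rho_1\rangle=\langle\beta^\vee,\rho_1\rangle=-1$. We obtain (\textbf C) or (\textbf D).

If $r=0$, then $T=2A_0$ and $a_\alpha=a_\beta=1$. Either $J$ consists of the two nonadjacent roots $\alpha,\beta$, which is (\textbf C) with $n=2$, or $J$ is a path from $\alpha$ to $\beta$. In the second case each neighbor of an interior vertex lowers one of its colors, and both colors are lowered. So the coefficient of an interior vertex is at most that of any neighbor joined to it by a simple edge. Every vertex is joined to $\alpha$ or to $\beta$ by simple edges only, so all coefficients equal $1$. This is (\textbf B).
\end{proof}

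\section{Projective normality}\label{s:2}

\subsection{Flag directions}
In this subsection $G$ is as in Theorem~\ref{thm:flag}. We pass to a finite cover so that all line bundles are linearized. Let $P_\alpha\supset B$ be the minimal parabolic subgroup of a simple root $\alpha$.

A $B$-stable subvariety $Y$ of a spherical variety is \emph{multiplicity-free} if the following holds. Whenever $Y'$ is obtained from $Y$ by successively applying minimal parabolic subgroups and $P_\alpha Y'\neq Y'$, the map $P_\alpha\times_BY'\to P_\alpha Y'$ is birational. We use two known results.

\begin{itemize}
\item[(I)] (Brion \cite[Section 3]{Br01}.) If $G$ has no simple factor of type $\mathsf G_2$, then every multiplicity-free $B$-stable subvariety of a spherical $G$-variety has rational singularities. In particular it is normal.
\item[(II)] (Mathieu \cite{Ma}, Littelmann--Seshadri \cite{LS}.) Every globally generated line bundle on $G/B$ has a finite filtration by coherent subsheaves whose successive quotients are isomorphic to structure sheaves of Schubert varieties.
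\end{itemize}

\begin{lemma}\label{lem:restr}
In the setting of Theorem~\ref{thm:flag}, let $Y$ be the preimage under $\pi$ of a Schubert variety. Then $\Gamma(X,\cL)\to\Gamma(Y,\cL)$ is surjective.
\end{lemma}

\begin{proof}
The map $\pi$ is a locally trivial fibration with normal connected fiber, so $Y$ is reduced and irreducible. Choose a very ample line bundle $\cA$ on $X$. Let $\mathcal E$ be the total space of $\cL^{-1}\oplus\cA^{-1}$, and put
\[
\widehat X=\Spec\bigoplus_{m,n\geq0}\Gamma(X,\cL^m\otimes\cA^n).
\]
This is an affine spherical variety for $G\times(\C^\times)^2$. The natural map $\varphi\colon\mathcal E\to\widehat X$ is proper. It is an isomorphism over the image of the open set $\mathcal E^\circ$ where the coordinate in $\cA^{-1}$ is nonzero.

Let $\mathcal E_Y$ be the restriction of $\mathcal E$ to $Y$, and put $\widehat Y=\varphi(\mathcal E_Y)$. Whether $\widehat Y$ is multiplicity-free can be tested on $\mathcal E^\circ$. There the maps in the definition are base changes, along the fibration $\mathcal E^\circ\to G/P$, of the corresponding maps for Schubert varieties. Those are birational. So $\widehat Y$ is multiplicity-free, and it is normal by (I).

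Since $\mathcal E_Y\to\widehat Y$ is proper and birational,
\[
\C[\widehat Y]=\Gamma(\mathcal E_Y,\cO)=\bigoplus_{m,n\geq0}\Gamma(Y,\cL^m\otimes\cA^n).
\]
The lemma is the surjectivity of $\C[\widehat X]\to\C[\widehat Y]$ in degree $(1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Let $q\colon G/B\to G/P$ be the projection. For every Schubert variety $W\subset G/B$ we have $Rq_*\cO_W=\cO_{q(W)}$ and $H^{>0}(q(W),\cO)=0$ \cite[Chapter 3]{BK}. Apply (II) to $q^*\cM$ and push forward. We obtain a filtration
\[
0=\cM_0\subset\dots\subset\cM_N=\cM,\qquad \cM_k/\cM_{k-1}\simeq\cO_{W_k},
\]
where the $W_k\subset G/P$ are Schubert varieties. Since $H^1(\cM_{k-1})=0$, there is $u_k\in\Gamma(\cM_k)$ mapping to $1\in\Gamma(\cO_{W_k})$.

Put $Y_k=\pi^{-1}(W_k)$. As $\pi$ is flat, we have exact sequences
\[
0\to\cL\otimes\pi^*\cM_{k-1}\to\cL\otimes\pi^*\cM_k\to\cL|_{Y_k}\to0 .
\]
Let $\xi$ be a section of $\cL\otimes\pi^*\cM_k$. By Lemma~\ref{lem:restr}, its image in $\Gamma(Y_k,\cL)$ extends to some $\xi'\in\Gamma(X,\cL)$. Then $\xi-\xi'u_k$ is a section of $\cL\otimes\pi^*\cM_{k-1}$. By induction, $\Gamma(X,\cL\otimes\pi^*\cM)=\sum_k\Gamma(X,\cL)\,u_k$.
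\end{proof}

\begin{corollary}\label{cor:flag}
Let $X$ be any wonderful variety for a group without factors of type $\mathsf G_2$. Let $D,E,F\in\N\Delta$ with $\gamma=D+E-F\in\N\Sigma$, and let $J$ be the support of $\gamma$. Suppose that no nonzero $\delta\in\N J$ has $\supp\delta^+\subset\supp D$. Then $s^\gamma V_F\subset V_D\cdot\Gamma(E)$.
\end{corollary}

\begin{proof}
Let $X_J\subset X$ be the orbit closure with spherical roots $J$. Sections of globally generated line bundles restrict surjectively to $X_J$ \cite{BI}. The summands that survive are those with $s$-exponent in $\N J$. By hypothesis, $\Gamma(X_J,nD)=V_{nD}$ for all $n$. Hence the morphism $X_J\to\mathbb P(V_D^*)$ has the closed orbit as its image.

By Theorem~\ref{thm:flag}, the submodule $V_D\cdot\Gamma(E)$ restricts onto $\Gamma(X_J,D+E)$, which contains a copy of $V_F$. Since $\Gamma(D+E)$ is multiplicity-free, the claim follows.
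\end{proof}

\subsection{Sections along the toric fiber}
From now on $X$ is strongly solvable and $G$ is of any type. We keep the notation of \S\ref{ss:solv}. For $D\in\N\Delta$ and $\delta\in\N\Sigma$, let $m(D,\delta)$ be the restriction to $Z$ of the rational section $s^\delta f^{D-\delta}$. It is nonzero because $UZ$ is open in $X$.

\begin{lemma}\label{lem:Z}
\textup{(i)} A vector of weight $\omega(D)-\delta$ in $V_D$ restricts to a multiple of $m(D,\delta)$. It restricts to zero if $(D-\delta)_A<0$ for some center $A$.

\textup{(ii)} There are constants $c_\alpha\neq0$, for $\alpha\in\Sigma$, such that
\[
y_\alpha\, m(D,\delta)=c_\alpha\,(D-\delta)_{D_\alpha}\;m(D,\delta+\alpha).
\]
\end{lemma}

\begin{proof}
(i) The torus has a dense orbit on $Z$, so a rational section of a given weight is unique up to a scalar. If $(D-\delta)_A<0$, then $m(D,\delta)$ has a pole along $A\cap Z$, and no nonzero multiple of it is regular.

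(ii) The operator $y_\alpha$ acts as a derivation on sections over $Z$. It kills the invariant sections $s^\delta$, and it kills $f_C$ if $\alpha$ does not move $C$. The section $y_\alpha f_{E_\alpha}$ comes from a weight vector on $G/B^-$ that is not the highest one, so it vanishes on $Z$. By (i), $y_\alpha f_{D_\alpha}$ restricts to $c_\alpha m(D_\alpha,\alpha)$ for some constant $c_\alpha$. The Leibniz rule now gives the formula.

It remains to show that $c_\alpha\neq0$. The section
\[
f_{E_\alpha}\,y_\alpha f_{D_\alpha}-f_{D_\alpha}\,y_\alpha f_{E_\alpha}
\]
is $U$-invariant. It is nonzero, for otherwise $f_{D_\alpha}/f_{E_\alpha}$ would be killed by $y_\alpha$, and its divisor $D_\alpha-E_\alpha$ would be $P_\alpha$-stable. So it does not vanish identically on $Z$.
\end{proof}

Let $\gamma$ be critical, with $\gamma^+=D+E$, and put $F=\gamma^-$. By Lemma~\ref{lem:red}, Theorem~\ref{thm:solv} follows if in each case of Proposition~\ref{prop:crit} we find
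\begin{quote}
a highest weight vector $\psi\in V_D\otimes V_E$ of weight $\omega(F)$ whose image in $\Gamma(D+E)$ is nonzero on $Z$.
\end{quote}
Indeed, that image then generates $s^\gamma V_F$.

Write $\psi=\sum_\delta\psi_\delta$, where the first tensor factor of $\psi_\delta$ has weight $\omega(D)-\delta$. Call $\delta$ \emph{admissible} if both $D-\delta$ and $E-(\gamma-\delta)$ are nonnegative on the centers. By Lemma~\ref{lem:Z}(i), only admissible $\delta$ contribute on $Z$.

We use two standard facts to construct $\psi$.

First, consider the contravariant form on $V_D\otimes V_E$. A nonzero linear form $\lambda$ on the weight space of weight $\omega(F)$ that vanishes on the images of the $y_\alpha$ is represented by a highest weight vector $\psi$. If the summand of that weight space indexed by $\delta$ is spanned by a single vector $z$, then
\[
\psi_\delta=\lambda(z)\,z/(z,z).
\]
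We have $(z,z)>0$ when both factors of $z$ are monomials in the $y_\alpha$ applied to the highest weight vectors.

Second, $V_D$ is generated by $f^D$ under the $y_\alpha$, subject to the Serre relations and the relations $y_\alpha^{\langle\alpha^\vee,\omega(D)\rangle+1}f^D=0$. For $I\subset S$, the weight space of weight $\omega(D)-\sum_{\alpha\in I}\alpha$ therefore has a monomial basis, indexed by the orientations of the Dynkin graph of $I$ whose sources all lie in the support of $\omega(D)$. An orientation records which of two adjacent generators acts first. When there is exactly one such orientation, we write $v_I$ for the basis vector. We write $v'_I$ for its analogue in $V_E$. We abbreviate $y_{\alpha_i}$ to $y_i$ and $c_{\alpha_i}$ to $c_i$, and we identify subsets of $J$ with sets of indices.

\subsection{Case A}
On $J$, the weights $\omega(D)$ and $\omega(E)$ are the first and the last fundamental weight. The weight space of weight $\omega(F)$ has the basis
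\[
z_i=v_{[1,i]}\otimes v'_{[i+1,k]},\qquad 0\leq i\leq k .
\]
The image of $y_i$ in it is spanned by $z_{i-1}+z_i$. So we may take $\lambda(z_i)=(-1)^i$, and every $z_i$ occurs in $\psi$.

We have $\alpha_i\to\alpha_{i+1}$ exactly when $P_{i+1}$ is a center, and $\alpha_{i+1}\to\alpha_i$ exactly when $Q_i$ is a center. By (c) these two possibilities exclude each other. So for some $0\leq j\leq k$ the centers are $P_1,\dots,P_j,Q_{j+1},\dots,Q_k$.

By Lemma~\ref{lem:Z}(ii), $v_{[1,i]}$ is nonzero on $Z$ exactly when $i\leq j$, and $v'_{[i+1,k]}$ is nonzero on $Z$ exactly when $i\geq j$. Only $z_j$ survives, and $\psi$ is nonzero on $Z$.

\subsection{Case B}
On $J$, the weight $\omega(D)$ is the sum of the first and the last fundamental weight. The weight space of weight $\omega(F)$ in $V_D\otimes V_D$ has a basis consisting of the vectors
\[
z_i=v_{[1,i]}\otimes v_{[i+1,k]}\quad(1\leq i<k),\qquad\qquad u_i=v_\varnothing\otimes y_i\,v_{J\smallsetminus i}\quad(1\leq i\leq k),
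\]
together with their flips. Up to the flip, the images of the $y_i$ are spanned by
\[
u_1+z_1,\qquad u_k+\mathrm{flip}(z_{k-1}),\qquad u_i\ \text{ and }\ z_{i-1}+z_i\quad(1<i<k).
\]
These are killed by the symmetric form $\lambda$ with
\[
\lambda(z_i)=(-1)^i,\qquad \lambda(u_1)=1,\qquad\lambda(u_k)=(-1)^k,\qquad\lambda(u_i)=0\quad(1<i<k).
\]
So $\psi$ is symmetric and involves every $z_i$.

Each interior vertex receives exactly one arrow, and the end vertices receive none. Hence for some $1\leq j<k$ the arrows are
\[
\alpha_1\to\dots\to\alpha_j,\qquad\alpha_{j+1}\leftarrow\dots\leftarrow\alpha_k .
\]
An admissible $\delta$ contains exactly one of $\alpha_1,\alpha_k$. Moreover, if $\delta$ or $\gamma-\delta$ contains the head of an arrow, then it contains its tail. So only $z_j$ and its flip contribute. They have the same image on $Z$, and it is nonzero by Lemma~\ref{lem:Z}(ii).

\subsection{Case C}
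Here and in Case D, the class $F$ vanishes on the centers of the roots in $J$. So for admissible $\delta$, the class $D-\delta$ vanishes on them too. In the present case this forces $\omega(D)-\delta$ to restrict to $\varepsilon_n$ or $-\varepsilon_n$ on $J$.

Under the Levi subalgebra of type $\mathsf D_n$, the vectors $f^D$ and $f^E$ generate $V=\C^{2n}$ and $\Lambda^qV$. Take a basis $e_{\pm1},\dots,e_{\pm n}$ of $V$ with $(e_i,e_{-i})=1$. Normalize the generators so that $y_ie_i=e_{i+1}$ for $i<n$, and $y_ne_{n-1}=e_{-n}$. Put $\eta=e_1\wedge\dots\wedge e_{q-1}$ and
\[
\psi=\sum_{i=\pm1,\dots,\pm n}e_i\otimes(\eta\wedge e_{-i}).
\]
This is the image of $\eta$ under an equivariant map $\Lambda^{q-1}V\to V\otimes\Lambda^qV$. So it is a highest weight vector of weight $\omega(F)$.

Its two admissible terms are
\begin{gather*}
(y_{n-1}y_{n-2}\cdots y_1f^D)\otimes(y_ny_{n-2}\cdots y_qf^E),\\
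(y_ny_{n-2}\cdots y_1f^D)\otimes(y_{n-1}y_{n-2}\cdots y_qf^E).
\end{gather*}
All the integer factors in Lemma~\ref{lem:Z}(ii) equal $1$. So each of the two terms restricts to
\[
(c_1\cdots c_n)(c_q\cdots c_{n-2})\,m(D+E,\gamma),
\]
and their sum is nonzero.

\subsection{Case D}
The admissible $\delta$ are $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$. On $J$ we have $\omega(D)=\omega_2$.

Suppose first that $E\neq D$, so that $\omega(E)=\omega_1+\omega_3$ on $J$. The weight space of weight $\omega(F)$ has the basis
\[
z=v_{12}\otimes v'_3,\qquad z'=v_{23}\otimes v'_1,\qquad t=v_{123}\otimes v'_\varnothing,\qquad t'=v_2\otimes v'_{13},
\]
together with $u_i=v_\varnothing\otimes y_iv'_{J\smallsetminus i}$ for $i=1,2,3$. The images of the $y_i$ are spanned by
\[
z+t,\quad z+t',\quad z'+t,\quad z'+t',\quad u_1,\quad u_3,\quad t'+u_2 .
\]
We may therefore take $\lambda$ equal to $1$ on $z,z',u_2$, to $-1$ on $t,t'$, and to $0$ on $u_1,u_3$. Both $z$ and $z'$ restrict to $c_1c_2c_3\,m(D+E,\gamma)$. Hence $\psi$ restricts to this section multiplied by the positive number $(z,z)^{-1}+(z',z')^{-1}$.

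Suppose finally that $E=D$. Then $f^D$ generates the $14$-dimensional summand $W$ of $\Lambda^2\C^6$. Let $\sum_i\kappa_i\,e_i\otimes e_{-i}$ be the invariant skew tensor, so that $\kappa_{-i}=-\kappa_i\neq0$. Let $\psi$ be the projection to $W\otimes W$ of
\[
\sum_i\kappa_i\big((e_1\wedge e_i)\otimes(e_2\wedge e_{-i})-(e_2\wedge e_i)\otimes(e_1\wedge e_{-i})\big).
\]
This tensor is symmetric. It is the image of $e_1\wedge e_2$ under an equivariant map, so $\psi$ is a highest weight vector of weight $\omega(F)$.

The admissible terms of $\psi$ are a nonzero multiple of $(e_1\wedge e_{-3})\otimes(e_2\wedge e_3)$ and its flip. The two factors are proportional to $y_3y_2f^D$ and $y_1y_2f^D$, which are nonzero on $Z$ by Lemma~\ref{lem:Z}(ii). So $\psi$ is nonzero on $Z$.

This completes the proof of Theorem~\ref{thm:solv}.\qed

\section{Normality and semigroups}\label{s:3}

An element $D\in\N\Delta$ is \emph{minuscule} if it is minimal for $\leq$, that is, if $\Gamma(D)=V_D$. Given $D_1,\dots,D_M\in\N\Delta$, the modules $V_{D_i}$ define a morphism $X\to\prod_i\mathbb P(V_{D_i}^*)$. Let $\mathcal C\subset\bigoplus_iV_{D_i}^*$ be the multicone over its image. The criterion used for nilpotent orbits in \cite{BG1,BG2} now applies to every strongly solvable variety.

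\begin{theorem}
Let $X$ be strongly solvable, and suppose that $X\to\prod_i\mathbb P(V_{D_i}^*)$ is birational onto its image. Then the normalization of $\mathcal C$ has coordinate ring
\[
R=\bigoplus_{n_1,\dots,n_M\geq0}\Gamma(n_1D_1+\dots+n_MD_M),
\]
and this ring is generated by $\Gamma(D_1),\dots,\Gamma(D_M)$. The variety $\mathcal C$ is normal if and only if every $D_i$ is minuscule.
\end{theorem}

\begin{proof}
The ring $R$ is normal. It is finite over the subring $\C[\mathcal C]$ generated by the base point free systems $V_{D_i}$, and by hypothesis the two rings have the same fraction field. So $R$ is the normalization of $\C[\mathcal C]$. By Theorem~\ref{thm:solv}, $R$ is generated by the $\Gamma(D_i)$. Hence $R=\C[\mathcal C]$ exactly when $\Gamma(D_i)=V_{D_i}$ for all $i$.
\end{proof}

In particular, the highest weights of $R$ in multidegree $(n_1,\dots,n_M)$ are the $\omega(F)$ with $F\in\N\Delta$ and $F\leq\sum n_iD_i$.

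Finally, \cite{BGM} suggests that on any wonderful variety the covering differences $\gamma$ of $(\N\Delta,\leq)$ satisfy $\hgt\gamma^+\leq2$. A covering difference with $\hgt\gamma^+\geq2$ is critical. So Proposition~\ref{prop:crit} proves this bound for all strongly solvable wonderful varieties.

\end{document}
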